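# A direct proof that sheaves of (∞,∞)-categories form the terminal complete Segal fixed point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldthorpe proved that sheaves of (∞,∞)-categories on an ∞-topos form the terminal fixed point of the complete Segal object construction on distributors. We give a short direct proof. The space of structure-preserving maps from a fixed point to polysimplicial objects is a based path space, and so is contractible. The resulting map has an explicit formula, from which its remaining properties can be read off. The distributor axioms are inherited from an ambient ∞-topos.

## 1. Introduction

Throughout, "category" means (∞,1)-category and "topos" means ∞-topos. Fix a topos $\mathcal X$, and write $\mathrm{Sh}$ for the category of sheaves of (∞,∞)-categories on it. All definitions are recalled in §2.

**Theorem A** (Goldthorpe [G, Theorem A = Theorem 3.4.3]). *The category $\mathrm{Sh}$ is the terminal object of the category $\mathbf{Fix}^R_{\mathrm{CSS}}$ of $\mathcal X$-distributors $\mathcal Y$ equipped with an equivalence $\mathcal Y\to \mathrm{CSS}(\mathcal Y)$.*

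### Previous work

Complete Segal spaces are due to Rezk [R], their iteration to Barwick, and distributors to Lurie [L]. Cheng and Leinster [CL], following an observation of Simpson, developed the description of infinite-dimensional categories by terminal coalgebras.

The only earlier proof of Theorem A that I know is Goldthorpe's. It has five steps.

1. Identify sheaves of $(\infty,r)$-categories with $\mathrm{CSS}^r(\mathcal X)$ for finite $r$, and show that $\mathrm{Sh}$ is their limit [G, 2.3.1, 3.4.2].
2. Make $\mathrm{CSS}$ an endofunctor on distributors [G, 3.3.2–3.3.5]. This uses Lurie's theorem that $\mathrm{CSS}(\mathcal Y)$ is again a distributor [L, 1.3.2].
3. Construct limits of distributors [G, 3.2.3].
4. Show that $\mathrm{CSS}$ preserves weakly contractible limits [G, 3.3.7].
5. Apply the ∞-categorical version of Adámek's fixed point theorem developed in [G2, §2].

Gepner, Haugseng and Kock [GHK, §4.1] give another approach to Adámek's theorem, which bears only on step 5. For the topos of spaces, recent papers compare the limit in step 1 with the limit along localisations [GH, ORW1] and with complicial sets [ORW2].

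### What is new

The proof below needs none of these five steps. Its main idea is as follows. Let $\alpha:\mathcal Y\to\mathrm{CSS}(\mathcal Y)$ be a fixed point, and put $\alpha_0(y)=\alpha(y)_0$. A structure-preserving functor from $\mathcal Y$ to polysimplicial objects turns out to be the same as a retraction $g:\mathcal Y\to\mathcal X$ together with an equivalence
$$g\simeq g\circ\alpha_0 .$$
But $\alpha_0$ takes values in $\mathcal X$, where $g$ is the identity. The right side therefore does not depend on $g$, and the space of solutions is contractible.

The argument also proves terminality among coalgebras [G, Remark 3.4.4]. In addition, it gives a formula for the terminal map and proves uniqueness among *all* functors under $\mathcal X$, without assuming that they are right adjoints or preserve cores.

The overlap with [G] lies in unfolding the definitions. Lemma 1 is asserted there without proof (Definition 2.2.5 and the proof of Proposition 2.2.6), and §4.2 is a case of Proposition 2.2.6. Both are proved here, and no result of [G] or [G2] is used.

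The proof borrows two classical devices: the mapping telescope, and the description of a state of an automaton by its outputs on all words (see [Ru]). The descent argument in §4.1 is in the spirit of [L, §1.3] and [H, §2].

## 2. Definitions and precise statement

### 2.1. Background

Beyond the basic calculus of limits, adjunctions and Kan extensions, we use three standard facts.

* **(F1)** In a topos $\mathcal E$, pullback functors preserve colimits, and $x\mapsto\mathcal E_{/x}$ takes colimits to limits of categories [HTT, 6.1.0.6, 6.1.3.9].
* **(F2)** A functor between presentable categories is a right adjoint if and only if it preserves small limits and $\lambda$-filtered colimits for some regular $\lambda$ [HTT, 5.5.2.9].
* **(F3)** Let $\mathcal A$ be presentable. Take a small family of natural transformations, each between right adjoints from $\mathcal A$ to a presentable category. The full subcategory on which they are all invertible is presentable, and its inclusion is a right adjoint. This is [HTT, 5.5.4.15], applied to the mates of the transformations evaluated on generators.

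For a diagram $G:A^{\mathrm{op}}\to\mathcal Y$ in a complete category and a presheaf of spaces $K$ on $A$, put
$$G(K)=\lim_{h_a\to K}G(a),$$
where $h_a$ is the presheaf represented by $a$. This construction takes colimits in $K$ to limits, and is a right adjoint in $G$. If $G$ is a constant simplicial object with value $x$ and $K$ is a weakly contractible simplicial set, then $G(K)\simeq x$.

### 2.2. Coalgebras

Let $\mathcal K=(\widehat{\mathrm{Cat}}_\infty)_{\mathcal X/}$ be the category of large categories under $\mathcal X$. Its initial object is $\mathcal X$. For $\mathcal Y\in\mathcal K$ and a small category $A$, put
$$S\mathcal Y=\mathrm{Fun}(\Delta^{\mathrm{op}},\mathcal Y),\qquad P(A)=\mathrm{Fun}(A^{\mathrm{op}},\mathcal X).$$
Both lie under $\mathcal X$ by constant diagrams. We have $SP(A)\simeq P(\Delta\times A)$, and $P$ takes colimits of small categories to limits in $\mathcal K$.

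A *coalgebra* is a morphism $\alpha:\mathcal Y\to S\mathcal Y$ of $\mathcal K$. Write $\alpha_n=\mathrm{ev}_n\circ\alpha:\mathcal Y\to\mathcal Y$. The space of coalgebra maps $(\mathcal Y,\alpha)\to(\mathcal Z,\beta)$ is the equaliser
$$\mathrm{Hom}(\mathcal Y,\mathcal Z)=\mathrm{Eq}\big(\mathrm{Map}_{\mathcal K}(\mathcal Y,\mathcal Z)\rightrightarrows \mathrm{Map}_{\mathcal K}(\mathcal Y,S\mathcal Z)\big)\tag{1}$$
of $f\mapsto\beta\circ f$ and $f\mapsto Sf\circ\alpha$.

A fully faithful functor is a monomorphism of categories. Hence a morphism of $\mathcal K$ with values in a full subcategory containing $\mathcal X$ has a contractible space of lifts to that subcategory.

### 2.3. Distributors and complete Segal objects

An *$\mathcal X$-distributor* [L, Definition 1.2.1] is a full inclusion $i:\mathcal X\subseteq\mathcal Y$ satisfying the following.

* **(D1)** $\mathcal Y$ is presentable.
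* **(D2)** $i$ has a left adjoint and a right adjoint. The right adjoint $\kappa$ is called the *core*.
* **(D3)** For each $y\to x$ in $\mathcal Y$ with $x\in\mathcal X$, the pullback functor $\mathcal X_{/x}\to\mathcal Y_{/y}$ preserves colimits.
* **(D4)** The functor $x\mapsto\mathcal Y_{/x}$ takes colimits in $\mathcal X$ to limits of categories.

A morphism of distributors is a right adjoint $f$ under $\mathcal X$ which preserves cores, meaning that $\kappa f\simeq\kappa$ [G, Definition 3.2.1].

Let $\mathrm{Sp}^n\subseteq\Delta^n$ be the spine, and let $\mathbb I$ be the nerve of the walking isomorphism. Both are weakly contractible. If $\mathcal Y$ satisfies (D1) and (D2), let $\mathrm{CSS}(\mathcal Y)\subseteq S\mathcal Y$ be the full subcategory of those $Y$ for which the following maps are equivalences:

* **(C0)** $i\kappa Y_0\to Y_0$, which says that $Y_0\in\mathcal X$;
* **(C1)** $Y_n\to Y(\mathrm{Sp}^n)=Y_1\times_{Y_0}\dots\times_{Y_0}Y_1$, for $n\ge2$;
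* **(C2)** $\kappa Y_0\to(\kappa Y)(\mathbb I)$.

By (F3), $\mathrm{CSS}(\mathcal Y)$ is presentable and its inclusion into $S\mathcal Y$ is a right adjoint. It contains $\mathcal X$ as constant simplicial objects, and its core is $Y\mapsto Y_0$.

Condition (C2) is the usual completeness condition. Lurie asks that the maximal groupoid object of $\kappa Y$ be constant. By [L, 1.2.13], this is equivalent to locality for Segal equivalences, which is the wording used in [G]. The maximal groupoid object is computed on mapping spaces [L, 1.1.14 and its proof], so it is constant exactly when every Segal space $\mathrm{Map}(U,\kappa Y)$, for $U\in\mathcal X$, is complete. Finally, a Segal space $W$ is complete exactly when $W_0\to W(\mathbb I)$ is an equivalence [R, 6.4].

A *CSS-coalgebra* is a distributor $\mathcal Y$ with a core-preserving right adjoint $\alpha:\mathcal Y\to\mathrm{CSS}(\mathcal Y)$ under $\mathcal X$. We view it as a coalgebra through the inclusion into $S\mathcal Y$.

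A morphism of CSS-coalgebras is a morphism of distributors $f$ with a homotopy $\beta f\simeq f_*\alpha$ under $\mathcal X$, where $f_*$ acts levelwise. Since $\mathrm{CSS}(\mathcal Z)\subseteq S\mathcal Z$ is full, the space of these morphisms is the union of those components of (1) on which $f$ is a morphism of distributors.

An equivalence under $\mathcal X$ is automatically a core-preserving right adjoint. Thus $\mathbf{Fix}^R_{\mathrm{CSS}}$ is the full subcategory of CSS-coalgebras for which $\alpha$ is an equivalence.

### 2.4. Sheaves of (∞,∞)-categories

The *polysimplex category* $\Sigma$ is the following ordinary category [G, 2.1.1–2.1.2].

* Its objects are finite words $w=(w_1,\dots,w_r)$ of positive integers. We put $w_t=0$ for $t>r$.
* A morphism $v\to w$ is a nonempty finite sequence of maps $\phi_t:[v_t]\to[w_t]$ in $\Delta$, starting at $t=1$, in which the last map is constant and the others are not.
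* Composition is termwise, stopping at the first constant term.

The empty word $\varnothing$ is terminal. The full subcategory $\Sigma_r$ of words of length at most $r$ is Simpson's quotient of $\Delta^{\times r}$ [S, §2]. Put $\Sigma_\infty=\Sigma$.

Prefixing a letter defines compatible functors
$$c:\Delta\times\Sigma_r\to\Sigma_{r+1}\qquad(0\le r\le\infty),$$
with $c(n,w)=(n,w_1,w_2,\dots)$ for $n>0$ and $c(0,w)=\varnothing$. Identifying constant maps $[m]\to[n]$ with elements of $[n]$, we have by definition
$$\Sigma\big(c(m,v),c(n,w)\big)=[n]\ \sqcup\ \big(\{\text{nonconstant }[m]\to[n]\}\times\Sigma(v,w)\big).\tag{2}$$

The category $\mathcal P=P(\Sigma)$ of polysimplicial objects is a topos. The constant diagram functor $\mathcal X\to\mathcal P$ is fully faithful and has both adjoints, the right adjoint being $\kappa F=F(\varnothing)$. We make $\mathcal P$ a coalgebra by
$$\gamma=c^*:\mathcal P\to S\mathcal P.$$

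An object $F\in\mathcal P$ is a *sheaf of (∞,∞)-categories* if the simplicial objects
$$X^{m,w}:[n]\mapsto F(\underbrace{1,\dots,1}_{m},c(n,w))\qquad(m\ge0,\ w\in\Sigma)$$
satisfy two conditions:

* **(W1)** $X^{m,w}(\Delta^n)\to X^{m,w}(\mathrm{Sp}^n)$ is an equivalence for all $m$, $w$ and $n\geq 2$;
* **(W2)** $X^{m,\varnothing}(\Delta^0)\to X^{m,\varnothing}(\mathbb I)$ is an equivalence for all $m$.

These are the conditions of [G, Definition 2.2.2] in the (∞,∞) case. There they are tested on the objects of a site, which is equivalent because those objects generate $\mathcal X$.

Write $\mathrm{Sh}\subseteq\mathcal P$ for the resulting full subcategory. Since $\gamma_0F$ is always constant, the definition can be restated as
$$F\in\mathrm{Sh}\iff \gamma(\gamma_1^mF)\in\mathrm{CSS}(\mathcal P)\ \text{ for all }m\ge0.\tag{3}$$

We prove the following.

**Theorem B.**

1. *$\mathrm{Sh}$ is an $\mathcal X$-distributor.*
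2. *$\gamma$ restricts to an equivalence $\mathrm{Sh}\to\mathrm{CSS}(\mathrm{Sh})$ under $\mathcal X$.*
3. *For every CSS-coalgebra $(\mathcal Y,\alpha)$, the space $\mathrm{Hom}(\mathcal Y,\mathrm{Sh})$ is contractible. Its essentially unique point $N$ is a morphism of distributors, and*
$$N(y)(k_1,\dots,k_r)\simeq\kappa\,\alpha_{k_r}\cdots\alpha_{k_1}(y).$$

By the description of morphisms in §2.3, Theorem B implies Theorem A.

## 3. Maps into polysimplicial objects

This section does not involve the Segal condition, completeness or distributors.

**Lemma 1.** *For $0\le r\le\infty$, the functor $c^*:P(\Sigma_{r+1})\to SP(\Sigma_r)$ is fully faithful. Its essential image consists of the simplicial objects whose $0$-th term is constant.*

*Proof.* Let $c_*$ be right Kan extension, and let $G\in P(\Delta\times\Sigma_r)$. The counit $c^*c_*G\to G$, evaluated at $(n,w)$, is obtained by applying $G$ to the right vertical map in
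$$
\begin{array}{ccc}
\coprod_{j\in[n]}h_{(0,w)}&\longrightarrow&h_{(n,w)}\\
\downarrow&&\downarrow\\
\coprod_{j\in[n]}h_{(0,\varnothing)}&\longrightarrow&c^*h_{c(n,w)}.
\end{array}
$$
The horizontal maps pick out the vertices of $[n]$. By (2), the square is a pushout of presheaves of sets. Its top map is injective, so it is also a pushout of presheaves of spaces. If $G(0,-)$ is constant, then $G$ inverts the left map, and hence the right map. Thus the counit at $G$ is an equivalence, and $G$ lies in the image of $c^*$.

Conversely, every $c^*F$ has constant $0$-th term, so the counit at $c^*F$ is an equivalence. By a triangle identity, $c^*$ inverts the unit $F\to c_*c^*F$. Since $c$ is surjective on objects, the unit is an equivalence. Hence $c^*$ is fully faithful. ∎

**Proposition 2.** *Let $(\mathcal Y,\alpha)$ be a coalgebra for which $\alpha_0$ factors in $\mathcal K$ as $\mathcal Y\xrightarrow{e}\mathcal X\xrightarrow{i}\mathcal Y$. Then $\mathrm{Hom}(\mathcal Y,\mathcal P)$ is contractible. Its essentially unique point $N$ satisfies*
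$$\mathrm{ev}_{(k_1,\dots,k_r)}\circ N\simeq e\,\alpha_{k_r}\cdots\alpha_{k_1}.\tag{4}$$

*Proof.* A functor $\Delta\times A\to A$, which we call an action, makes $P(A)$ a coalgebra. Put $H(A)=\mathrm{Hom}(\mathcal Y,P(A))$. This is contravariant in functors that commute with the actions. We must compute $H(\Sigma)$.

*Step 1: the telescope.* Let $B=\coprod_{r<\infty}\Sigma_r$, with the action given by the functors $c:\Delta\times\Sigma_r\to\Sigma_{r+1}$. Let $z:B\to B$ be given by the inclusions $\Sigma_r\subseteq\Sigma_{r+1}$. Since $\Sigma$ is the sequential colimit of the $\Sigma_r$, the fork
$$B\ \overset{\mathrm{id}}{\underset{z}{\rightrightarrows}}\ B\longrightarrow\Sigma$$
is a coequaliser in $\mathrm{Cat}_\infty$, and it remains one after applying $\Delta\times-$. All its functors commute strictly with the actions.

Both mapping spaces in (1) therefore take this fork to an equaliser. Limits commute with limits, so
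$$H(\Sigma)\simeq\mathrm{Eq}\big(\mathrm{id},z^*:H(B)\rightrightarrows H(B)\big).$$

*Step 2: computing $H(B)$.* By (1), $H(B)$ is the space of sequences of morphisms and homotopies in $\mathcal K$
$$f_r:\mathcal Y\to P(\Sigma_r),\qquad \eta_r:c^*f_{r+1}\simeq Sf_r\circ\alpha\qquad(r\ge0).$$
It is thus the limit of the tower whose $r$-th stage records $f_0,\eta_0,\dots,\eta_{r-1},f_r$.

Given $f_r$, a pair $(f_{r+1},\eta_r)$ is a lift of $Sf_r\circ\alpha$ along $c^*$. The $0$-th term of $Sf_r\circ\alpha$ is $f_r\alpha_0\simeq f_rie$. Its values are constant diagrams, because $f_r$ is a functor under $\mathcal X$. By Lemma 1, the space of lifts is contractible. Hence every map in the tower is an equivalence, and $f\mapsto f_0$ is an equivalence
$$H(B)\xrightarrow{\ \sim\ }M:=\mathrm{Map}_{\mathcal K}(\mathcal Y,\mathcal X).$$

*Step 3: $z^*$ is constant.* The component $(z^*f)_0$ is $f_1$ followed by restriction to $\Sigma_0$, which is $\mathrm{ev}_0\,c^*f_1$. The homotopy $\mathrm{ev}_0\,\eta_0$ identifies this with $f_0\alpha_0$, naturally in the point of $H(B)$. So $z^*$ corresponds to the self-map $g\mapsto g\alpha_0$ of $M$. This map factors as
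$$M\xrightarrow{\ i^*\ }\mathrm{Map}_{\mathcal K}(\mathcal X,\mathcal X)\xrightarrow{\ e^*\ }M.$$
The middle space is contractible, since $\mathcal X$ is initial in $\mathcal K$.

Thus $H(\Sigma)$ is the equaliser of the identity of $M$ and the constant map at $e$. This is the space of paths in $M$ ending at $e$, which is contractible.

The computation also shows that $\mathrm{ev}_\varnothing N\simeq e$. Since $N$ is a coalgebra map,
$$\mathrm{ev}_{c(k,w)}N=\mathrm{ev}_w\gamma_kN\simeq\mathrm{ev}_wN\alpha_k.$$
Formula (4) follows by induction on the length of the word. ∎

## 4. Proof of Theorem B

### 4.1. Sh is a distributor

By (F3), $\mathrm{Sh}$ is presentable and closed under limits in $\mathcal P$. It contains $\mathcal X$, because all the simplicial sets in (W1) and (W2) are weakly contractible. The two adjoints of $\mathcal X\subseteq\mathcal P$ restrict to adjoints of $\mathcal X\subseteq\mathrm{Sh}$. This proves (D1) and (D2).

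For (D3), follow the pullback functor $\mathcal X_{/x}\to\mathrm{Sh}_{/y}$ by the full inclusion into $\mathcal P_{/y}$. The result is the composite $\mathcal X_{/x}\to\mathcal P_{/x}\to\mathcal P_{/y}$, which preserves colimits by (F1). Full inclusions reflect colimits, so (D3) holds.

For (D4), let $x=\operatorname{colim}_jx_j$ in $\mathcal X$. This is also a colimit in $\mathcal P$, so (F1) gives $\mathcal P_{/x}\simeq\lim_j\mathcal P_{/x_j}$. We must show that this restricts to $\mathrm{Sh}_{/x}\simeq\lim_j\mathrm{Sh}_{/x_j}$. It suffices to take $F\to x$ in $\mathcal P$ with every $F\times_xx_j$ in $\mathrm{Sh}$, and to show that $F\in\mathrm{Sh}$.

Each condition in (W1) and (W2) asks that a map $\theta_F:X(L)\to X(K)$ be invertible. Here $X$ is a restriction of $F$ to $\Delta^{\mathrm{op}}$, and $K$ and $L$ are weakly contractible. Evaluation on $K$ or $L$ preserves pullbacks and sends a constant object to its value. Hence $\theta_F$ is a map over $x$ whose base change to $x_j$ is $\theta_{F\times_xx_j}$. All these base changes are invertible, so $\theta_F$ is invertible by (F1) for $\mathcal X$. This proves (D4).

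### 4.2. Sh is a fixed point

By (3), an object $F\in\mathcal P$ lies in $\mathrm{Sh}$ exactly when $\gamma F\in\mathrm{CSS}(\mathcal P)$ and $\gamma_1F\in\mathrm{Sh}$. In that case every $\gamma_nF$ lies in $\mathrm{Sh}$: the object $\gamma_0F$ is constant, and (C1) expresses the others as limits of objects of $\mathrm{Sh}$. Limits and cores in $\mathrm{Sh}$ are those of $\mathcal P$, so
$$F\in\mathrm{Sh}\iff\gamma F\in\mathrm{CSS}(\mathrm{Sh}).$$
By Lemma 1 with $r=\infty$, the functor $\gamma$ is fully faithful and its image contains $\mathrm{CSS}(\mathrm{Sh})$. It therefore restricts to an equivalence $\mathrm{Sh}\to\mathrm{CSS}(\mathrm{Sh})$ under $\mathcal X$.

### 4.3. Sh is terminal

Let $(\mathcal Y,\alpha)$ be a CSS-coalgebra. By (C0), $\alpha_0$ factors as $ie$ in $\mathcal K$. Since $\alpha$ preserves cores, $e\simeq\kappa$. By Proposition 2, $\mathrm{Hom}(\mathcal Y,\mathcal P)$ is contractible, and its point $N$ is given by the formula in Theorem B.

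The empty word gives $\kappa N\simeq\kappa$. Each $\alpha_k$ is a right adjoint, being the composite
$$\mathcal Y\xrightarrow{\alpha}\mathrm{CSS}(\mathcal Y)\subseteq S\mathcal Y\xrightarrow{\mathrm{ev}_k}\mathcal Y.$$
By (4), each $\mathrm{ev}_wN$ is then a right adjoint. Limits and colimits in $\mathcal P$ are pointwise and there are only countably many words, so $N$ is a right adjoint by (F2).

Since $N$ lies under $\mathcal X$ and preserves limits and cores, $SN$ preserves conditions (C0)–(C2). For all $y\in\mathcal Y$ and $m\ge0$ we therefore have
$$\gamma(\gamma_1^mNy)\simeq SN\big(\alpha(\alpha_1^my)\big)\in\mathrm{CSS}(\mathcal P).$$
By (3), $N$ takes values in $\mathrm{Sh}$. As a functor to this full subcategory it is still a core-preserving right adjoint, so it is a morphism of distributors.

Finally, both $\mathrm{Sh}\subseteq\mathcal P$ and $S\,\mathrm{Sh}\subseteq S\mathcal P$ are full. By (1), $\mathrm{Hom}(\mathcal Y,\mathrm{Sh})$ is the union of those components of $\mathrm{Hom}(\mathcal Y,\mathcal P)$ whose functors take values in $\mathrm{Sh}$. The latter space is contractible and its point $N$ has this property. Hence $\mathrm{Hom}(\mathcal Y,\mathrm{Sh})$ is contractible.

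This proves Theorem B, and with it Theorem A. ∎
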